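\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\spn}{\mathfrak{sp}_{2n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pa}{\partial}
\newcommand{\LS}[1]{(\!(#1)\!)}
\newcommand{\PS}[1]{[\![#1]\!]}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ch}{Ch}
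\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\desc}{desc}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Id}{Id}
\newcommand{\uTr}{\widehat{\Tr}}

\begin{document}

\title{Equivariant Propagators, Transgression and the Algebraic Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the universal algebraic index theorem for the explicit trace cocycle that Gui, Li and Xu obtained from topological quantum mechanics. We extend the partition function of that model from flat connections to arbitrary ones. By Stokes' theorem it remains closed, so its class does not depend on the connection. For the linear part of the universal flat connection it is a Gaussian integral, which equals the index cochain exactly. The proof uses no Gauss--Manin connection, no semi-classical limit, and no computation of Lie algebra or cyclic cohomology.
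\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the path integral picture of index theory, an integral over the loop space of a manifold is replaced by a Gaussian integral around the constant loops, and the $\hat A$-genus appears as a determinant \cite{At,Bi}. The difficulty is to justify the replacement.

Deformation quantization offers a setting where this can be done algebraically. For a compact symplectic manifold $M$ with a vector bundle $E$, the algebraic index theorem of Fedosov \cite{Fe2} and Nest--Tsygan \cite{NT} computes the normalized trace of the unit in the quantized algebra:
$$
\Tr_M(1)=\int_M e^{-\omega_\hbar/\hbar}\,\hat A(M)\Ch(E).
$$
This formula descends from a universal identity in the Lie algebra cohomology of the Weyl algebra. Gui, Li and Xu \cite{GLX} realize the left side of that identity as the partition function of a quantum mechanical model whose interaction is a universal flat connection. They expand it in Feynman diagrams, sum the trees and the one-loop diagrams, and use the Gauss--Manin connection in the parameter $\hbar$ to show that the higher loops add up to a coboundary.

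\medskip
\noindent\textbf{Q}: Can one reach the Gaussian integral without expanding the interacting theory at all?
\medskip

We show that one can, by keeping $\hbar$ fixed and moving the connection.

\subsection{The partition function as a Chern--Weil form}
The argument has three steps.

\medskip
\noindent\textbf{(1) Equivariant propagator}. We contract observables placed at times $t_j<t_k$ on the circle with
$$
\Phi_{jk}=\tfrac12+t_j-t_k-u^{-1}dt_j\,dt_k .
$$
This form is equivariantly closed for the rotation of the circle. One application of Stokes' theorem then gives the identity behind all the cocycle properties we need (Proposition \ref{prop-stokes}).

\medskip
\noindent\textbf{(2) Curved interactions}. Let $A$ be any connection with values in the matrix Weyl algebra, and let $F$ be its curvature. The element
$$
X=A+u^{-1}F\,dt
$$
satisfies the equivariant Maurer--Cartan equation, so it can serve as an interaction. Its partition function is closed. When $A$ is flat, this is the partition function of \cite{GLX}.

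\medskip
\noindent\textbf{(3) Transgression}. We join the universal flat connection by a straight line to its linear part, the component in $\spn\oplus\gl_r$ and the center. The partition function changes by a coboundary. At the linear end the connection drops out, and only its curvature remains. The curvature is a polynomial of degree two, so the theory is Gaussian.

\medskip
We obtain both the cocycle property of the universal trace and the index formula, in all degrees and for all $n$ and $r$ (Theorems \ref{thm-A} and \ref{thm-B}). The proofs are self-contained. To pass to manifolds we quote only Fedosov's connection and the standard descent map.

\subsection{Relation to earlier work}
The universal index theorem goes back to Feigin--Tsygan \cite{FT}. Bressler--Nest--Tsygan \cite{BNT} prove it using an action of reduced cyclic chains on the periodic cyclic complex and a generalized Chern--Weil map. Feigin--Felder--Shoikhet \cite{FFS} found the integral formula for the Hochschild cocycle, and Willwacher \cite{Wi} and Pflaum--Posthuma--Tang \cite{PPT} extended it to a cyclic cocycle. These three papers identify the index through structure theorems for the relative Lie algebra cohomology, followed by an evaluation on special elements. The proof of Chen--Dolgushev \cite{CD} builds on \cite{FFS}. The semi-classical method is due to Grady--Li--Li \cite{GLL} and Gui--Li--Xu \cite{GLX}; recent accounts are \cite{Li,Zh}. The paper \cite{GLX} is the closest to this one, and we use its formulation of the theorem.

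Several of our tools are borrowed. The element $A+u^{-1}F\,dt$ is the one behind Bismut's Chern character on loop space \cite{Bi}, in the form given to it by Getzler--Jones--Petrack \cite{GJP}. Cattaneo--Felder \cite{CF} use equivariant propagators and Stokes' theorem to treat $b+uB$ on the disk. Lemma \ref{lem-insert} adapts an argument of \cite{FFS}, and Lemma \ref{lem-shuffle} is a version of the shuffle identities of \cite{EF,PPT}. The sum over cycles in Proposition \ref{prop-gauss} is the usual one, as in \cite{GLL,GLX}. What we add is the extension of the Weyl algebra cocycle to curved interactions, and the resulting proof by transgression. We have not found this argument in the literature.

\medskip
\noindent\textbf{Conventions}. We put $\K=\C\LS{\hbar}[u,u^{-1}]$, with $u$ of degree $2$. For an algebra $\cA$ over $\C\LS\hbar$, the complex $CC^{per}(\cA)$ consists of the normalized chains $\bigoplus_m\cA\otimes\overline{\cA}{}^{\otimes m}$, with $u^{\pm1}$ adjoined and with differential $b+uB$. Here
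\begin{align*}
b(a_0\otimes\cdots\otimes a_m)&=\sum_{j=0}^{m-1}(-1)^j a_0\otimes\cdots\otimes a_ja_{j+1}\otimes\cdots\otimes a_m+(-1)^m a_ma_0\otimes\cdots\otimes a_{m-1},\\
B(a_0\otimes\cdots\otimes a_m)&=\sum_{j=0}^m(-1)^{mj}\,1\otimes a_j\otimes\cdots\otimes a_m\otimes a_0\otimes\cdots\otimes a_{j-1},
\end{align*}
and $b=0$ for $m=0$. For graded algebras we use the same formulas, with the Koszul sign whenever factors are permuted. Derivations act on tensors with Koszul signs.

Lie algebra cochains are $\C$-multilinear. They are multiplied so that $(\alpha\beta)(\xi,\eta)=\alpha(\xi)\beta(\eta)-\alpha(\eta)\beta(\xi)$ for $1$-cochains. Identities between inhomogeneous cochains are read degree by degree. Characteristic forms carry no factors of $2\pi i$.

\section{Formal geometry and the index theorem}

\subsection{The Weyl algebra}
Let $(y^1,\dots,y^{2n})=(p^1,\dots,p^n,q^1,\dots,q^n)$, and let $\omega^{ab}$ be the standard Poisson tensor, with $\{p^i,q^j\}=\delta^{ij}$. For several copies $y_0,y_1,\dots$ of these variables, write
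$$
\Pi_{jk}=\omega^{ab}\frac{\pa}{\pa y_j^a}\frac{\pa}{\pa y_k^b}=-\Pi_{kj}.
$$
The algebras $\W^+=\C\PS{y}\PS{\hbar}$ and $\W=\W^+[\hbar^{-1}]$ carry the Moyal product
$$
(f\star g)(y)=e^{\hbar\Pi_{01}/2}f(y_0)g(y_1)\big|_{y_0=y_1=y}.
$$
Let $\cA=\gl_r(\W)$ be the matrix algebra over $\W$. We work with the Lie algebras
$$
\g=\W^+\cdot\Id+\hbar\,\gl_r(\W^+),\qquad
\h=\spn\oplus\hbar\,\gl_r\oplus\big(\C\oplus\hbar^2\C\PS\hbar\big)\subset\g ,
$$
with bracket $[\xi,\eta]=\hbar^{-1}[\xi,\eta]_\star$. Here $\spn$ is the space of scalar quadratic forms in $y$. The same bracket makes $\g$ act on $\cA$ and on its chains.

A cochain in $C^\bullet(\g;V)$ is \emph{relative}, that is, lies in $C^\bullet(\g,\h;V)$, if it is killed by the contraction $\iota_\xi$ and by $L_\xi=\iota_\xi\pa_{\Lie}+\pa_{\Lie}\iota_\xi$ for every $\xi\in\h$.

\subsection{Characteristic classes}
For $\xi=\sum_i\hbar^i\xi_i(y)\in\g$, let $\pr_1\xi$ be the quadratic part of $\xi_0$, and let
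$$
\pr_2\xi=\hbar\,\xi_1(0),\qquad \pr_3\xi=\xi_0(0)+\sum_{i\ge2}\frac{\hbar^i}{r}\tr\xi_i(0).
$$
Then $\pr=\pr_1+\pr_2+\pr_3$ is an $\h$-equivariant projection of $\g$ onto $\h$. Its curvature
$$
R(\xi,\eta)=[\pr\xi,\pr\eta]-\pr[\xi,\eta]
$$
satisfies $\iota_\xi R=0$ for $\xi\in\h$. We decompose it as
\begin{equation}\label{eq-R}
R=R_1+\hbar R_2-R_3,\qquad R_3=\pr_3[-,-],
\end{equation}
where $R_1$ takes values in $\spn$ and $R_2$ in $\gl_r$. An element of $\spn$ becomes a $2n\times2n$ matrix through its action on linear functions of $y$. Put
$$
\hat A(\spn)_u=\det{}^{1/2}\left(\frac{R_1/2u}{\sinh(R_1/2u)}\right),\qquad \Ch(\gl_r)_u=\tr e^{R_2/u}.
$$

\subsection{Fedosov connection and descent}\label{sec-fedosov}
Let $(M,\omega)$ be a symplectic manifold of dimension $2n$, and let $E$ be a complex vector bundle of rank $r$ on $M$. Let $Fr\to M$ be the bundle of pairs consisting of a symplectic frame of $TM$ and a frame of $E$. Fix a series $\omega_\hbar=-\omega+\sum_{k\ge1}\hbar^k\omega_k$ of closed $2$-forms.

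Fedosov \cite{Fe1,Fe2} constructs an equivariant form $\vartheta\in\Omega^1(Fr;\g)$ which vanishes at $y=\hbar=0$, restricts on vertical vectors to the embedding $\spn\oplus\gl_r\cong\spn\oplus\hbar\,\gl_r\subset\g$, and satisfies
\begin{equation}\label{eq-fedosov}
d\vartheta+\tfrac12[\vartheta,\vartheta]=\omega_\hbar .
\end{equation}
The quantum algebra $W_\vartheta$ consists of the equivariant maps $f:Fr\to\gl_r(\W^+)$ with $df+[\vartheta,f]=0$. Its symbol map is $f\mapsto f|_{y=0}$.

The \emph{descent} of a relative $k$-cochain $\alpha$ with values in $V$ is the form
$$
(\desc\alpha)(v_1,\dots,v_k)=\alpha(\vartheta(v_1),\dots,\vartheta(v_k)).
$$
It is basic, so it is a form on $M$ with values in the bundle associated with $V$. Descent respects products. Since $\omega_\hbar$ is central, descent takes $\pa_{\Lie}$ to the covariant differential $d+\vartheta$. In all the cochains below, each coefficient of $\hbar$ and $u$ involves only finitely many Taylor coefficients of the arguments, so their descents are smooth.

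\subsection{The universal index theorem}
Let $\Delta_m=\{0=t_0\le t_1\le\dots\le t_m\le1\}$, oriented by $dt_1\cdots dt_m$. For $a=a_0\otimes\cdots\otimes a_m$ with $a_j\in\cA$, define
\begin{equation}\label{eq-Tr}
\Tr(a)=u^n\int_{\Delta_m}dt_1\cdots dt_m\,
\tr\Big[\Pf\big(-\tfrac{\hbar}{u}\Pi_{jk}\big)_{j,k=1}^m\;
e^{\hbar\sum_{0\le j<k\le m}(\frac12+t_j-t_k)\Pi_{jk}}\,a_0(y_0)\cdots a_m(y_m)\Big]_{y=0}.
\end{equation}
The Pfaffian is zero if $m$ is odd. It is also zero if $m>2n$, because the matrix $(\Pi_{jk})$ has rank at most $2n$.

The \emph{universal trace} is $\uTr=\sum_k\uTr_k$, where $\uTr_k$ is the $k$-cochain
\begin{equation}\label{eq-uTr}
\uTr[\xi_1,\dots,\xi_k](a)=\hbar^{-k}\sum_\sigma\sgn(\sigma)\,
\Tr\big(a_0\otimes\sigma(\xi_1\otimes\cdots\otimes\xi_k\otimes a_1\otimes\cdots\otimes a_m)\big).
\end{equation}
The sum runs over the permutations of the $k+m$ factors that keep $a_1,\dots,a_m$ in order. Thus $\uTr_0=\Tr$, and $\uTr$ has total degree $2n$.

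\begin{thm}[proved in Section \ref{sec-trace}]\label{thm-A}
The universal trace is a cocycle in the total complex $C^\bullet\big(\g,\h;\Hom_\K(CC^{per}(\cA),\K)\big)$. That is, each $\uTr_k$ is a relative cochain, and
$$
\pa_{\Lie}\uTr_{k-1}+(-1)^k\,\uTr_k\circ(b+uB)=0\qquad(k\ge0,\ \uTr_{-1}=0).
$$
\end{thm}

\begin{thm}[proved in Section \ref{sec-index}]\label{thm-B}
There is an explicit cochain $T\in C^\bullet(\g,\h;\K)$ such that
$$
\uTr(1)=u^n\Big(e^{-R_3/u\hbar}\,\hat A(\spn)_u\Ch(\gl_r)_u+\pa_{\Lie}T\Big).
$$
In particular, $\uTr(1)=u^ne^{-R_3/u\hbar}\hat A(\spn)_u\Ch(\gl_r)_u$ in $H^\bullet(\g,\h;\K)$.
\end{thm}

\begin{rem}
Formulas \eqref{eq-Tr} and \eqref{eq-uTr} spell out the trace $\int_{BV}\ev{-}_{int}$ of \cite[\S3.2--3.3]{GLX}. The Berezin integral used there sends $dy^{a_1}\cdots dy^{a_m}$ to $u^n\Pf(-\hbar\omega^{a_ja_k}/u)$, which accounts for the Pfaffian.

Two signs need care in the comparison. First, we orient the propagator as in \cite{FFS}, so that a collision produces $a_j\star a_{j+1}$ and not the opposite Moyal product. Second, $R_3$ occurs with both signs in the arXiv version of \cite{GLX}. The sign in \eqref{eq-R} is the one used there for descent and for the diagrams. As a check, $R_3(p^1,q^1)=1$, while \eqref{eq-uTr} gives $\uTr[p^1,q^1](1)=-ru^{n-1}/\hbar$.
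\end{rem}

\section{Equivariant quantum mechanics and the index}

\subsection{Notation}
Let $(S,\pa)$ be a non-negatively graded commutative dg algebra over $\C$. Set
$$
\cA_S=\bigoplus_p\gl_r\big(S^p\PS{y}\LS{\hbar}\big),\qquad \cE=\cA_S[u,u^{-1}][dt].
$$
Here $dt$ is an odd variable and the product is $\star$. We give $\cE$ the odd derivation $D$ that acts by $\pa$ on $S$, kills $y$, $\hbar$ and $u$, and satisfies
$$
D(dt)=-u .
$$
On differential forms in $t_0,\dots,t_m$, we write $d$ for the de Rham differential and $\iota$ for contraction with $\sum_j\pa/\pa t_j$. Before integrating such a form, we move the $dt_j$ to the left of the coefficients in $S$. Hence $\int_{\Delta_m}\pa=(-1)^m\pa\int_{\Delta_m}$.

\subsection{Expectation values}

\subsubsection{The free theory}
\begin{defn}
For $x\in\cE$, let $x^{[j]}$ be obtained by replacing $y$ and $dt$ with $y_j$ and $dt_j$. For $x=x_0\otimes\cdots\otimes x_m$, put
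$$
\ev{x}=\tr\Big[e^{\hbar\sum_{j<k}\Phi_{jk}\Pi_{jk}}\;x_0^{[0]}\cdots x_m^{[m]}\Big]_{y=0},\qquad
\Phi_{jk}=\tfrac12+t_j-t_k-u^{-1}dt_j\,dt_k ,
$$
where the product is the ordinary product of matrices. Define
$$
I(x)=\int_{\Delta_m}\ev{x}.
$$
\end{defn}

Each coefficient of $\hbar$ in $\ev x$ is a finite sum. It is a polynomial form in $t_0,\dots,t_m$, invariant under simultaneous translation of the $t_j$. The Pfaffian in \eqref{eq-Tr} is the coefficient of $dt_1\cdots dt_m$ in $\exp(-\hbar u^{-1}\sum_{j<k} dt_jdt_k\Pi_{jk})$. Therefore
\begin{equation}\label{eq-TrI}
\Tr=u^nI\quad\text{on chains of }\cA .
\end{equation}

\begin{lem}\label{lem-basic}
The forms $\ev x$ have the following properties.
\begin{enumerate}
\item[(a)] $(\pa+d-u\iota)\ev{x}=\ev{Dx}$.
\item[(b)] The restriction of $\ev x$ to $t_j=t_{j+1}$ is $\ev{x_0\otimes\cdots\otimes(x_j\star x_{j+1})\otimes\cdots\otimes x_m}$.
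\item[(c)] Up to the Koszul sign, $\ev{x}(t_0,\dots,t_m)=\ev{x_m\otimes x_0\otimes\cdots\otimes x_{m-1}}(t_m-1,t_0,\dots,t_{m-1})$.
\item[(d)] If $x_j$ involves neither $y$ nor $dt$, then $\ev x$ involves neither $t_j$ nor $dt_j$. In particular, $I(x)=0$ if this happens for some $j\ge1$. A factor $x_j=1$ can be deleted from $\ev x$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $d\Phi_{jk}=dt_j-dt_k=u\,\iota\Phi_{jk}$, and $\pa+d-u\iota$ acts on $x^{[j]}$ as $D$.

(b) On this locus $\Phi_{j,j+1}=\frac12$, which produces the Moyal product. Every other point has the same propagator to $j$ and to $j+1$, so the Leibniz rule gives the claim.

(c) The trace is cyclic. Moving the last point to the front and replacing $t_m$ by $t_m-1$ replaces $\Phi_{jm}$ by $\frac12+(t_m-1)-t_j-u^{-1}dt_mdt_j=-\Phi_{jm}$. It also replaces $\Pi_{jm}$ by $-\Pi_{jm}$.

(d) Every $\Pi_{jk}$ kills such an $x_j$.
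\end{proof}

\begin{prop}\label{prop-stokes}
For $x\in\cE^{\otimes(m+1)}$,
$$
(-1)^m\pa I(x)=I\big((D+b+uB)x\big).
$$
\end{prop}

\begin{proof}
Integrate Lemma \ref{lem-basic}(a) over $\Delta_m$. It suffices to show that
$$
\int_{\Delta_m}d\ev x=-I(bx),\qquad \int_{\Delta_m}\iota\ev x=I(Bx).
$$
With $t_{m+1}=1$, the boundary of $\Delta_m$ is $-\sum_{j=0}^m(-1)^j\{t_j=t_{j+1}\}$. The first identity follows from Stokes' theorem and (b), after applying (c) on the last face.

For the second, let $dt_0\cdots dt_m\,f$ be the top component of $\ev x$. The left side is $\int_{\Delta_m}f\,dt_1\cdots dt_m$. The region
$$
0\le t_0\le1,\qquad t_0\le t_1\le\dots\le t_m\le t_0+1
$$
is cut into the $m+1$ simplices $\{t_m\le 1\}$ and $\{t_{j-1}\le1\le t_j\}$, $1\le j\le m$. By (c) and (d), the terms of $I(Bx)$ are the integrals of $f$ over these simplices. Indeed, the sign $(-1)^{mj}$ in $B$ cancels the sign from reordering the $dt$'s. Since $f$ is translation invariant, its integral over the whole region equals its integral over $\Delta_m$.
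\end{proof}

From now on, $P$ is the odd $1$-periodic function with $P(t)=t-\frac12$ for $0<t<1$. For two distinct points $t_j,t_k\in[0,1)$, in either order, the corresponding term in the exponent of $\ev x$ is
\begin{equation}\label{eq-periodic}
\hbar\big(P(t_j-t_k)-u^{-1}dt_j\,dt_k\big)\Pi_{jk}.
\end{equation}

\begin{lem}\label{lem-insert}
For $\xi\in\h$ and $x_0,\dots,x_m\in\cE$,
$$
\sum_{p=0}^m(-1)^pI(x_0\otimes\cdots\otimes x_p\otimes\xi\otimes x_{p+1}\otimes\cdots\otimes x_m)=0 .
$$
\end{lem}

\begin{proof}
If $\xi$ does not involve $y$, every term vanishes by Lemma \ref{lem-basic}(d). Let $\xi\in\spn$, and let $t$ be its time. Since $\xi$ is a scalar matrix, \eqref{eq-periodic} shows that the sum is the integral of a single form over $[0,1]\times\Delta_m$. Exactly two propagators end on $\xi$, and one of them must supply $dt$. In each term, the only dependence on $t$ is then the factor $P(t-t_j)$ of the other propagator. Its integral over $[0,1]$ is zero.
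\end{proof}

\subsubsection{The interacting theory}
An \emph{interaction} is an odd element $X\in\cE$ with coefficients in $S^{>0}$. It is \emph{flat} if $DX+X\star X=0$.

\begin{defn}
For an interaction $X$ and $a=a_0\otimes\cdots\otimes a_m$ with $a_j\in\cA$, put
$$
\sh_k(a)=\sum_{i_0+\dots+i_m=k}(-1)^{i_1+2i_2+\dots+mi_m}\;a_0\otimes X^{\otimes i_0}\otimes\cdots\otimes a_m\otimes X^{\otimes i_m},
$$
and $I_X(a)=\sum_{k\ge0}I(\sh_k(a))$. The last sum is finite in each degree of $S$.
\end{defn}

The sign assigns to each $X$ in the block following $a_j$ the \emph{weight} $(-1)^j$. Let $\sh_k'(a)$ be obtained from $\sh_k(a)$ by replacing one $a_j$ with $(-1)^\nu[X,a_j]_\star$ and summing over $j$. Here $\nu$ is the number of $X$'s to the left of $a_j$. We set $\sh_{-1}=\sh'_{-1}=0$.

\begin{lem}\label{lem-shuffle}
If $X$ is flat, then
$$
b\sh_k(a)=(-1)^k\sh_k(ba)-\sh'_{k-1}(a)+D\sh_{k-1}(a),\qquad B\sh_k(a)=(-1)^k\sh_k(Ba).
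$$
\end{lem}

\begin{proof}
We sort the terms of $b\sh_k(a)$ by the two letters being multiplied. Let $\nu$ be the number of $X$'s to their left.
\begin{itemize}
\item The product $a_j\star a_{j+1}$ has sign $(-1)^{j+\nu}$ and reverses the $k-\nu$ later weights. The cyclic product $a_m\star a_0$ has sign $(-1)^{m+k}$ and changes no weights. These terms give $(-1)^k\sh_k(ba)$.
\item The products $a_j\star X$ and, for $j\geq1$, $X\star a_j$ have sign $(-1)^{j+\nu}$. They absorb the weights $(-1)^j$ and $(-1)^{j-1}$ respectively. The cyclic product $X\star a_0$ has sign $(-1)^{m+k}$, Koszul sign $(-1)^{k-1}$ and weight $(-1)^m$, whose product is $-1$. These terms give $-\sh'_{k-1}(a)$.
\item A product $X\star X$ in the block following $a_j$ has sign $-(-1)^{j+\nu}$, and its two weights cancel. Since $-X\star X=DX$, these terms give $D\sh_{k-1}(a)$.
\end{itemize}

Both sides of the second identity are sums of the words $1\otimes w$, where $w$ is a rotation of a word in $\sh_k(a)$. The signs agree for unrotated words, because the initial $1$ reverses all $k$ weights. Moving the first letter of $w$ to the end multiplies the sign on each side by $(-1)^{m+k}$ if that letter is some $a_j$, and by $(-1)^{m+1}$ if it is $X$.
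\end{proof}

\begin{prop}\label{prop-int}
Let $X$ be an interaction.
\begin{enumerate}
\item[(a)] If $X$ is flat, then
$$
(-1)^m\pa I_X(a)=I_X\big((b+uB)a\big)+\sum_k(-1)^kI(\sh'_k(a)).
$$
In particular, $\pa I_X(1)=0$.
\item[(b)] If $\delta$ is a derivation of $S$ of degree $-1$ with $\delta X\in\hbar^{-1}\h$, then $\delta I_X(a)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Apply Proposition \ref{prop-stokes} to $\sh_k(a)$ and use Lemma \ref{lem-shuffle}. Multiply by $(-1)^k$ and sum over $k$. The terms $(-1)^kI(D\sh_k(a)+D\sh_{k-1}(a))$ telescope, which leaves the formula. For $a=1$ we have $ba=0$ and $\sh_k'(a)=0$, while $I_X(1\otimes1)=0$ by Lemma \ref{lem-basic}(d).

(b) Suppose $\delta$ falls on an $X$ in the block following $a_j$, with $\nu$ other $X$'s to its left. The Koszul sign times the weight is $(-1)^{j+\nu}$. The effect is to insert $\delta X$ after position $p=j+\nu$ in a word of $\sh_{k-1}(a)$. Now apply Lemma \ref{lem-insert}.
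\end{proof}

\subsection{The universal trace}\label{sec-trace}
Take $S=C^\bullet(\g;\C)$. The map $\xi\mapsto\xi/\hbar$ is an element $\Theta\in\cA_S$ of degree one. Both $-\pa\Theta$ and $\Theta\star\Theta$ send $(\xi,\eta)$ to $\hbar^{-2}[\xi,\eta]_\star$, so $\Theta$ is a flat interaction. By \eqref{eq-uTr} and \eqref{eq-TrI},
$$
\uTr=u^nI_\Theta .
$$
By Lemma \ref{lem-basic}(d), this functional is defined on normalized chains.

\begin{proof}[Proof of Theorem \ref{thm-A}]
The sign $(-1)^\nu$ in $\sh_k'$ is the sign for moving the $1$-cochain $[\Theta,a_j]_\star$ to the front. Hence
$$
I(\sh_k'(a))(\xi_0,\dots,\xi_k)=\sum_i(-1)^iI_\Theta[\xi_0,\dots,\widehat{\xi_i},\dots,\xi_k](\xi_i\cdot a),
$$
and this vanishes unless $m+k$ is even. The dual action is $(\xi\phi)(a)=-\phi(\xi\cdot a)$, so
$$
(\pa_{\Lie}I_\Theta)(a)=\pa I_\Theta(a)-\sum_kI(\sh'_k(a)).
$$
Proposition \ref{prop-int}(a) therefore says that $(\pa_{\Lie}\uTr)(a)=(-1)^m\uTr((b+uB)a)$. In Lie algebra degree $k$, both sides vanish unless $m+k$ is odd. This gives the stated equation.

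For $\xi\in\h$ we have $\iota_\xi\Theta=\xi/\hbar$, so $\iota_\xi\uTr=0$ by Proposition \ref{prop-int}(b). Then $L_\xi\uTr_k=\pm(\iota_\xi\uTr_{k+1})\circ(b+uB)=0$.
\end{proof}

\subsection{Transgression and index}\label{sec-index}
We return to a general $S$. Every connection gives a flat interaction, whatever its curvature.

\begin{lem}\label{lem-curved}
Let $A\in\cA_S$ have degree one, and let $F=\pa A+A\star A$. Then $X=A+u^{-1}F\,dt$ is flat.
\end{lem}

\begin{proof}
We have $DX+X\star X=(\pa A+A\star A-F)+u^{-1}(\pa F+[A,F]_\star)\,dt$. The second term vanishes by the Bianchi identity.
\end{proof}

Next we evaluate the partition function of the connection $A_0=\pr/\hbar$ over $S=C^\bullet(\g;\C)$. Its curvature is $R/\hbar$.

\begin{prop}\label{prop-gauss}
For $X_0=A_0+R\,dt/u\hbar$, we have the equality of cochains
$$
I_{X_0}(1)=e^{-R_3/u\hbar}\,\hat A(\spn)_u\Ch(\gl_r)_u .
$$
\end{prop}

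\begin{proof}
Write $Y=R\,dt/u\hbar$, and differentiate $I_{\lambda A_0+Y}(1)$ with respect to $\lambda$. The result is a sum of insertions of $A_0$. The part of $A_0$ that does not involve $y$ contributes nothing, by Lemma \ref{lem-basic}(d). The rest is a finite sum of terms $\eta\,\xi/\hbar$ with $\eta\in S^1$ and $\xi\in\spn$. Moving $\eta$ to the front produces the signs of Lemma \ref{lem-insert}, so the derivative vanishes. Hence $I_{X_0}(1)=I_Y(1)$.

In $I(1\otimes Y^{\otimes k})$ all the $dt_j$ are supplied by the $Y$'s, so only the $P$-part of \eqref{eq-periodic} contributes. The matrices $R(y_j)=R_1(y_j)+\hbar R_2-R_3$ commute with one another. The integrand is therefore symmetric, and $\int_{\Delta_k}=\frac1{k!}\int_{[0,1]^k}$. The constant part of $R$ then factors out:
$$
I_Y(1)=\tr e^{R_2/u-R_3/u\hbar}\cdot G(R_1/u),
$$
where, for a quadratic form $Q=\frac12Q_{ab}y^ay^b$ with even coefficients,
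$$
G(Q)=\sum_{k\ge0}\frac1{k!}\int_{[0,1]^k}dt_1\cdots dt_k\,
\Big[e^{\sum_{i<j}P(t_i-t_j)\Pi_{ij}}\,Q(y_1)\cdots Q(y_k)\Big]_{y=0}.
$$
The powers of $\hbar$ have cancelled, since $k$ quadratic vertices take exactly $k$ propagators.

On expanding the exponential, the surviving terms are the decompositions of $\{1,\dots,k\}$ into cycles of length $\ell\ge2$. A given set of $\ell$ vertices carries $(\ell-1)!/2$ cycles. For $\ell=2$, this number is the coefficient $\frac12$ of a double edge. Let $N=(\omega^{ab}Q_{bc})$, which up to sign and transposition is the matrix of $Q$. The Fourier series of $P$ is $-\sum_{\nu\ne0}e^{2\pi i\nu t}/2\pi i\nu$. So one cycle contributes
$$
\tr N^\ell\int_{[0,1]^\ell}P(t_1-t_2)\cdots P(t_\ell-t_1)\,dt_1\cdots dt_\ell=\tr N^\ell\sum_{\nu\neq0}(2\pi i\nu)^{-\ell}.
$$
By the exponential formula and Euler's product for $\sinh$,
$$
\log G(Q)=\sum_{\ell\ge2}\frac{\tr N^\ell}{2\ell}\sum_{\nu\ne0}(2\pi i\nu)^{-\ell}
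=-\frac12\sum_{\nu\ge1}\tr\log\Big(1+\frac{N^2}{4\pi^2\nu^2}\Big)
=\frac12\tr\log\frac{N/2}{\sinh(N/2)} .
$$
Thus $G(R_1/u)=\hat A(\spn)_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Take $S=C^\bullet(\g;\C)\otimes\C[s,ds]$ with its total differential. Put $\Gamma=\Theta-A_0$ and $A=A_0+s\Gamma$. The curvature of $A$ is
$$
F=R/\hbar+s\big(\pa_{\Lie}\Gamma+A_0\star\Gamma+\Gamma\star A_0\big)+s^2\,\Gamma\star\Gamma+ds\,\Gamma ,
$$
where $\pa_{\Lie}$ acts on coefficients. It vanishes at $s=1$, $ds=0$, because $\Theta$ is flat. Therefore
$$
F=(1-s)R/\hbar+(s^2-s)\,\Gamma\star\Gamma+ds\,\Gamma .
$$
Let $X=A+u^{-1}F\,dt$, and write
$$
I_X(1)=Z_s+ds\,T_s,\qquad T=\int_0^1T_s\,ds .
$$
By Lemma \ref{lem-curved} and Proposition \ref{prop-int}(a), $I_X(1)$ is closed. In particular $\frac{d}{ds}Z_s=\pa_{\Lie}T_s$, and so
$$
Z_1-Z_0=\pa_{\Lie}T .
$$

For $\xi\in\h$ we have $\iota_\xi\Gamma=0$ and $\iota_\xi R=0$, hence $\iota_\xi X=\xi/\hbar$. Proposition \ref{prop-int}(b) gives $\iota_\xi I_X(1)=0$. As $I_X(1)$ is closed, it is also killed by $L_\xi$. So $T$ is a relative cochain.

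Finally, $Z_1=I_\Theta(1)=u^{-n}\uTr(1)$, and $Z_0=I_{X_0}(1)$ is given by Proposition \ref{prop-gauss}.
\end{proof}

It remains to pass to manifolds. Keep the notation of Section \ref{sec-fedosov}, and assume that $M$ is compact and oriented by $\omega^n$. For $f\in W_\vartheta$, define
$$
\Tr_M(f)=\int_M(\desc\uTr_{2n})(f)\in\C\LS\hbar .
$$
By \eqref{eq-Tr}, this does not involve $u$.

\begin{thm}
The functional $\Tr_M$ is a trace on $W_\vartheta$, with the normalization
$$
\Tr_M(f)=\hbar^{-n}\Big(\int_M\tr\big(f|_{y=\hbar=0}\big)\frac{\omega^n}{n!}+O(\hbar)\Big),
$$
and
$$
\Tr_M(1)=\int_Me^{-\omega_\hbar/\hbar}\,\hat A(M)\Ch(E).
$$
\end{thm}

\begin{proof}
The cochain $\uTr_{2n}$ vanishes on $2$-chains, since $\Tr$ vanishes on $(2n+2)$-chains. For $f,g\in W_\vartheta$, Theorem \ref{thm-A} therefore gives
$$
(\desc\uTr_{2n})(f\star g-g\star f)=-d\big((\desc\uTr_{2n-1})(f\otimes g)\big).
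$$
So $\Tr_M$ is a trace.

The forms $\pr_1\vartheta$ and $\hbar^{-1}\pr_2\vartheta$ are connections on $TM\otimes\C$ and on $E$. Let $R_M$ and $R_E$ be their curvatures. The form $\beta=\pr_3\vartheta$ is basic and divisible by $\hbar$. Applying $\pr$ to \eqref{eq-fedosov}, we find
$$
\desc R_1=R_M,\qquad \desc R_2=R_E-\omega_1,\qquad \desc R_3=\omega_\hbar-\hbar\omega_1-d\beta .
$$
Now descend Theorem \ref{thm-B} and integrate. The exact forms drop out and the two terms $\omega_1$ cancel, which gives the index formula.

To leading order in $\hbar$, the exponential in \eqref{eq-Tr} is $1$ and the $\xi_j$ are scalar matrices. The Pfaffian differentiates each $\xi_j$ once, and $R_3(\xi,\eta)=\{\xi_0,\eta_0\}(0)$ modulo $\hbar$. As $\Delta_{2n}$ has volume $1/(2n)!$, we get
$$
\uTr_{2n}(f)=\hbar^{-n}\Big(\tr\big(f|_{y=\hbar=0}\big)\frac{(-R_3)^n}{n!}+O(\hbar)\Big).
$$
Since $-\desc R_3=\omega+O(\hbar)$, the normalization follows.
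\end{proof}

\end{document}
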